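\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\check{\mathbf C}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Orb}{Orb}

\title{A Short Proof of the First-Exit Theorem for\\ Truncated Heavy-Tailed Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
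\maketitle

\begin{abstract}
\noindent
Wang and Rhee found the joint limit law of the time and the place at which a stochastic difference equation with truncated, regularly varying increments leaves a domain of attraction, when several large jumps may be needed to leave. Their proof combines locally uniform sample-path large deviations with a theory of approximate regeneration. We prove the same theorem, under the same hypotheses, without either ingredient. One expansion of the one-step generator, inserted in Dynkin's formula, determines the discounted occupation measure of the chain by induction on the number of jumps. The Laplace transform of the exit law follows from the same formula. The proof uses only textbook facts, and it also covers the untruncated chain and general noise scalings.
\end{abstract}

\tableofcontents

\section{Introduction}

A stable equilibrium of a dynamical system becomes metastable when a small noise is added: the system stays nearby for a long time and then escapes. For light-tailed noise, the escape is described by Freidlin--Wentzell theory \cite{FW} and by potential theory \cite{BH}. For regularly varying noise, it is normally caused by one large jump and occurs after a polynomially long time \cite{IP,IPS,Pav,HP}.

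Truncating the increments, as gradient clipping does in machine learning, can make one jump insufficient. Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ centered random vectors in $\R^d$, regularly varying with tail index $\alpha>1$. Given $a:\R^m\to\R^m$, $\sigma:\R^m\to\R^{m\times d}$ and $\eta,b>0$, consider
\begin{equation}\label{eq:chain}
X_0=x_0,\qquad X_j=X_{j-1}+\varphi_b\big(\eta a(X_{j-1})+\eta\sigma(X_{j-1})Z_j\big),\quad j\ge1,
\end{equation}
where $\varphi_b$ is the projection onto the ball $\{|x|\le b\}$. Let $\tau$ be the exit time from a bounded open set $I$ that the flow of $a$ attracts to the origin. Let $J$ be the number of truncated jumps needed to leave $I$, and put $\lambda=\eta^{-1}\P(|Z|>\eta^{-1})$. Wang and Rhee \cite{WR26} proved, under regularity conditions, that $\eta\lambda^J\tau$ is asymptotically exponential as $\eta\downarrow0$ and asymptotically independent of $X_\tau$. They also identified the rate and the limit law of $X_\tau$.

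The contribution of this paper is a simpler proof of their theorem.
\begin{itemize}
\item We prove the full statement (Theorem~\ref{thm:main}) directly from the recursion \eqref{eq:chain}. This includes Lipschitz coefficients, degenerate $\sigma$, arbitrary open domains satisfying their conditions, uniformity in $x_0$, and the case of zero exit rate. The only estimate on the noise concerns a single step of the chain (Proposition~\ref{prop:gen}). No path space, concentration inequality, or decomposition into jump times or cycles is used.
\end{itemize}

We know of two earlier treatments. Wang, Oh and Rhee \cite{WOR} handled gradient drifts with additive noise, by following the large jumps within each cycle of returns to the minimum. The proof in \cite{WR26} has three layers. The first is the locally uniform sample-path large deviation theorem of \cite{WR24}, which builds on \cite{LRR,RBZ}. The second is an abstract exit theorem for chains with ``asymptotic atoms''. The third is a series of lemmas that derives the hypotheses of the second layer from the first. The argument below replaces all three layers, and uses no result from these papers.

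Here is the idea, stated informally. Let $Q$ be the operator that performs one large jump, and let $Rg$ be the integral of $g$ along the flow, so that $a\cdot\nabla Rg=-g$. The generator of the chain behaves like $a\cdot\nabla+\lambda Q$, and the normalized occupation measure $\pi$ of the chain before exit is invariant up to an error $O(\lambda^J)$. Testing against $Rg$ gives
\[
\pi(g)\approx\lambda\,\pi(QRg).
\]
Each use of this relation moves the support of the test function one jump closer to the origin, where $\pi$ concentrates. The exit rate is therefore $\eta\lambda^J(QR)^{J-1}Q\one_{I^c}(0)$. The obstacle is that the Taylor error in the generator is a small power $\eta^c$, far larger than $\lambda^J$. However, this error occurs only near the support of the test function, where $\pi$ is itself small. The resulting bound on $\pi$ can be fed back into itself until the error is negligible. This iteration does the work of the large deviation estimates.

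Several of these devices are borrowed. Limits of occupation measures are identified through the generator in stochastic averaging \cite{Kur}. Our $\pi$ is a resolvent kernel, and resolvents were made a general tool for metastability by Landim, Marcondes and Seo \cite{LMS}; see \cite{MV} for random maps. Laplace transforms of exit times appear in the one-jump theory \cite{Pav,HP}. Orbit integrals as Lyapunov functions go back to Massera \cite{Mas}, and our smoothing step is an easy case of Friedrichs' commutator argument \cite{Fri}. Gaining powers of a small parameter by iterating over growing supports is routine in semiclassical analysis \cite{Zwo}. Removing larger and larger sets to reveal smaller scales is the pattern of hidden regular variation \cite{LRR}. From \cite{WR26} we take the reachable sets and their forward orbits, the limit measure, and the device of stopping the chain in a slightly smaller domain. What is new, to our knowledge, is the induction on occupation measures that combines them.

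Section~\ref{sec:prelim} lists the assumptions and the standard facts we use. Section~\ref{sec:results} states the exit theorem and a theorem on occupation measures. Section~\ref{sec:occ} proves the latter, and Section~\ref{sec:exit} deduces the former. Appendix~\ref{app} treats other scalings of the noise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm. The interior and closure of $A$ are $A^\circ$ and $A^-$, and $I_\epsilon=\{x:\dist(x,I^c)>\epsilon\}$. Two sets are bounded away from each other if their distance is positive. For a measure $\mu$ we write $\mu(f)=\int f\,d\mu$, so that $\mu(1)$ is its total mass.

We let $\varphi_\infty$ be the identity. Each $\varphi_b$ is $1$-Lipschitz, being a projection onto a closed convex set. Put
\[
\Psi_\eta(x,w)=x+\varphi_b\big(\eta a(x)+\sigma(x)w\big),\qquad \Psi=\Psi_0,
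\]
so that $X_j=\Psi_\eta(X_{j-1},\eta Z_j)$. For bounded Borel $f$, the generator is
\[
L_\eta f(x)=\eta^{-1}\big(\E f(\Psi_\eta(x,\eta Z))-f(x)\big).
\]
All limits are taken as $\eta\downarrow0$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on the sets and functions that have been fixed, but are uniform in the starting point $x_0$.

\subsection{Heavy-Tailed Noise and Weak Convergence}

The three assumptions in this section are those of \cite{WR26}, and are in force throughout. Let $H(r)=\P(|Z|>r)$, and let $\nu_\alpha$ be the measure on $(0,\infty)$ with $\nu_\alpha[r,\infty)=r^{-\alpha}$.

\begin{assumption}\label{as:noise}
$\E Z=0$, and $H$ is regularly varying with index $-\alpha<-1$. For some probability measure $\mathbf S$ on the unit sphere $\mathbb S^{d-1}$, the measures $\P\big((|Z|/r,Z/|Z|)\in\cdot\,\big)/H(r)$ converge vaguely on $(0,\infty]\times\mathbb S^{d-1}$ to $\nu_\alpha\times\mathbf S$ as $r\to\infty$.
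\end{assumption}

Let $\nu$ be the image of $\nu_\alpha\times\mathbf S$ under $(r,\theta)\mapsto r\theta$, and set
\[
\nu_\eta=\P(\eta Z\in\cdot\,)/H(\eta^{-1}),\qquad \lambda=\eta^{-1}H(\eta^{-1}).
\]
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item By regular variation \cite{BGT}, $\E|Z|^p<\infty$ for $0<p<\alpha$. Also $\lambda\to0$, and $\lambda$ is bounded below by a power of $\eta$ for small $\eta$.
\item Let $r>0$. On $\{|w|>r\}$, the function $1+|w|$ is $\nu$-integrable, and $\nu_\eta\to\nu$ weakly as finite measures. Hence $\nu_\eta(f)\to\nu(f)$ uniformly over any family of functions that vanish on $\{|w|\le r\}$ and share a bound and a Lipschitz constant \cite[Theorem 11.3.3]{Dud}.
\item (Portmanteau theorem \cite[Theorem 11.1.1]{Dud}.) Finite measures $M_n$ on $\R^m$ converge weakly to a finite measure $M$ if and only if $\limsup M_n(1)\le M(1)$ and $\liminf M_n(U)\ge M(U)$ for all open $U$. In that case $M(B^\circ)\le\liminf M_n(B)\le\limsup M_n(B)\le M(B^-)$ for all Borel $B$.
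\item (Continuity theorem \cite[Section XIII.1]{Fel}.) Let $M_n,M$ be finite measures on $[0,\infty)$, with $M$ atomless. If $\int e^{-st}M_n(dt)\to\int e^{-st}M(dt)$ for all $s>0$, then $M_n[0,t]\to M[0,t]$ for all $t\ge0$.
\end{enumerate}

\subsection{The Deterministic Flow}

\begin{assumption}\label{as:lip}
The maps $a$ and $\sigma$ are Lipschitz on $\R^m$, with constant $\ell$.
\end{assumption}

Let $y_t(x)$, $t\in\R$, solve $\frac d{dt}y_t=a(y_t)$ with $y_0=x$. By Gronwall's inequality, $y_t$ is $e^{\ell|t|}$-Lipschitz. A set $A$ is \emph{invariant} if $y_t(A)\subseteq A$ for all $t\ge0$. We write $\dot u(x)=\frac d{dt}u(y_t(x))|_{t=0}$ when this derivative exists. If $g$ is bounded and Lipschitz and $T\in(0,\infty)$, then
\begin{equation}\label{eq:orbitint}
u=\int_0^Tg\circ y_t\,dt\qquad\text{satisfies}\qquad \dot u=g\circ y_T-g,
\end{equation}
and both $u$ and $\dot u$ are bounded and Lipschitz.

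\begin{assumption}\label{as:flow}
The set $I\subset\R^m$ is open, bounded and invariant, $0\in I$, and $y_t(x)\to0$ as $t\to\infty$ for every $x\in I$. Moreover $a(0)=0$, and $a(x)\cdot x<0$ for all $x\ne0$ near the origin.
\end{assumption}

Small balls around the origin are then invariant. So for small $r$, the open sets $\{x:|y_t(x)|<r\}$ increase with $t$ and cover $I$. It follows that
\begin{equation}\label{eq:attract}
y_t\to0\ \text{ uniformly on compact subsets of $I$ as }t\to\infty.
\end{equation}
Put $y_\infty=0$. For compact $A\subset I$, the map $(t,x)\mapsto y_t(x)$ is continuous on $[0,\infty]\times A$ by \eqref{eq:attract}. Its image, denoted $\Orb(A)$, is thus a compact invariant subset of $I$ that contains $A$.

\section{Main Results}\label{sec:results}

\subsection{First Exit Times and Locations}

The points reached from the origin at the $k$th jump, allowing a displacement of size $\epsilon\ge0$ before each jump, form the sets
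\begin{gather*}
\G^{(0)}(\epsilon)=\{v:|v|\le\epsilon\},\qquad
\G^{(1)}(\epsilon)=\{\Psi(v,w):|v|\le\epsilon,\ w\in\R^d\},\\
\G^{(k+1)}(\epsilon)=\big\{\Psi(y_t(z)+v,w):z\in\G^{(k)}(\epsilon),\ 0<t<\infty,\ |v|\le\epsilon,\ w\in\R^d\big\},\quad k\ge1.
\end{gather*}
Let $\mathcal J^I_b=\min\{k\ge1:\G^{(k)}(0)\cap I^c\ne\emptyset\}$. For Borel $f\ge0$, define
\[
Qf(x)=\int f(\Psi(x,w))\,\nu(dw),\qquad Rf(x)=\int_0^\infty f(y_t(x))\,dt,
\]
and define measures $\mu_k$ ($k\ge0$) and $\cC^{(k)}$ ($k\ge1$), possibly infinite, by
\begin{equation}\label{eq:measures}
\mu_k(f)=(QR)^kf(0),\qquad \cC^{(k)}(f)=\mu_{k-1}(Qf).
\end{equation}
Thus $\cC^{(k)}$ records the position just after the $k$th jump of a path whose first jump is from the origin. The jumps are integrated against $\nu$, and the $k-1$ gaps between them against Lebesgue measure. Passing from gaps to jump times shows that $\G^{(k)}(\epsilon)$ and $\cC^{(k)}$ are the objects $\G^{(k)|b}(\epsilon)$ and $\cC^{(k)|b}$ of \cite{WR26}.

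Let $\tau_D=\min\{j\ge0:X_j\notin D\}$ and $\tau=\tau_I$. Events and expectations involving $X_{\tau_D}$ are restricted to $\{\tau_D<\infty\}$.

\begin{theorem}[Truncated case; Wang and Rhee \cite{WR26}]\label{thm:main}
Let Assumptions~\ref{as:noise}--\ref{as:flow} hold and let $b\in(0,\infty)$. Suppose that $J=\mathcal J^I_b$ is finite, that
\begin{equation}\label{eq:sep}
\G^{(J-1)}(\epsilon_0)\text{ is bounded away from }I^c\text{ for some }\epsilon_0>0,
\end{equation}
and that $\cC^{(J)}(\partial I)=0$. Then $C=\cC^{(J)}(I^c)$ is finite. If $C>0$, then for all $\epsilon>0$, $t\ge0$ and Borel $B\subseteq I^c$,
\begin{align*}
\limsup_{\eta\downarrow0}\sup_{x_0\in I_\epsilon}\P\big(C\eta\lambda^J\tau>t,\ X_\tau\in B\big)&\le\frac{\cC^{(J)}(B^-)}{C}\,e^{-t},\\
\liminf_{\eta\downarrow0}\inf_{x_0\in I_\epsilon}\P\big(C\eta\lambda^J\tau>t,\ X_\tau\in B\big)&\ge\frac{\cC^{(J)}(B^\circ)}{C}\,e^{-t}.
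\end{align*}
If $C=0$, then $\sup_{x_0\in I_\epsilon}\P(\eta\lambda^J\tau\le t)\to0$ for all $\epsilon>0$ and $t\ge0$.
\end{theorem}

\begin{corollary}[Untruncated case; \cite{WR26}]\label{cor}
Let Assumptions~\ref{as:noise}--\ref{as:flow} hold and let $b=\infty$, so that $\cC^{(1)}=\nu\{w:\sigma(0)w\in\cdot\,\}$. If $\cC^{(1)}(\partial I)=0$, then the conclusions of Theorem~\ref{thm:main} hold with $J=1$, that is, with $\eta\lambda^J=H(\eta^{-1})$.
\end{corollary}

We prove both statements at once. \emph{From now on, $b\in(0,\infty]$, and $J\ge1$ is any integer for which \eqref{eq:sep} holds.} This covers the corollary, because \eqref{eq:sep} always holds for $J=1$. We abbreviate $\gamma=\eta\lambda^J$ and $\cC=\cC^{(J)}$.

\subsection{General Framework: Occupation Measures}

We first grade the state space by the number of jumps needed to reach a point.

\begin{lemma}\label{lem:K}
There are compact invariant sets $\{0\}=K_0\subseteq K_1\subseteq\dots\subseteq K_{J-1}\subset I$ with the following property. For $1\le k\le J-1$ and $\delta>0$, there is $\epsilon>0$ such that
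\begin{equation}\label{eq:K}
\dist(x,K_{k-1})<\epsilon\quad\Longrightarrow\quad\dist(\Psi(x,w),K_k)<\delta\ \text{ for all }w\in\R^d.
\end{equation}
In particular, $\Psi(K_{k-1}\times\R^d)\subseteq K_k$, and $\mu_k$ is concentrated on $K_k$.
\end{lemma}

\begin{definition}
For $1\le k\le J$, a Borel set is \emph{$k$-remote} if it is bounded away from $K_{k-1}$. Every Borel set is $0$-remote. Let $\F_k$ be the class of bounded Lipschitz functions $\R^m\to[0,\infty)$ with $k$-remote support. Let $\T_k$ be the class of those $u\in\F_k$ for which $\dot u$ exists everywhere and is locally Lipschitz.
\end{definition}

Every smooth $u\in\F_k$ belongs to $\T_k$, since then $\dot u=a\cdot\nabla u$.

Fix $s>0$ and an open set $D$ with $K_{J-1}\subset D$ and $D^-\subset I$. For $x_0\in D$, the discounted occupation measure is the measure on $D$ given by
\[
\pi(f)=\gamma\,\E\sum_{0\le j<\tau_D}e^{-s\gamma(j+1)}f(X_j).
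\]
Put $s_\eta=(e^{s\gamma}-1)/\gamma$, so that $s_\eta\ge s$ and $s_\eta\to s$. Let $f$ be bounded and Borel. Given the past up to time $j$, the next increment of $e^{-s\gamma j}f(X_j)$ has mean $\gamma e^{-s\gamma(j+1)}(\lambda^{-J}L_\eta f-s_\eta f)(X_j)$. Summing over $j<\tau_D$ gives Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E\big[e^{-s\gamma\tau_D}f(X_{\tau_D})\big]=f(x_0)+\lambda^{-J}\pi(L_\eta f)-s_\eta\pi(f).
\end{equation}
The sums converge absolutely because of the discount. The choice $f=1$ gives
\begin{equation}\label{eq:mass}
\E e^{-s\gamma\tau_D}=1-s_\eta\pi(1),\qquad\text{and hence}\qquad\pi(1)\le1/s.
\end{equation}

\begin{theorem}\label{thm:occ}
The following hold uniformly in $x_0\in D$.
\begin{enumerate}[(i)]
\item If $0\le k\le J$ and $A$ is $k$-remote, then $\pi(A)=O(\lambda^k)$.
\item If $0\le k\le J-1$ and $g\in\F_k$, then $\mu_k(g)<\infty$ and $\lambda^{-k}\pi(g)=\pi(1)\mu_k(g)+o(1)$.
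\item If $u\in\T_J$, then $\cC(u)<\infty$ and
\[
\E\big[e^{-s\gamma\tau_D}u(X_{\tau_D})\big]=u(x_0)+\lambda^{-J}\pi(\dot u)+\pi(1)\,\cC(u)+o(1).
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:occ}}\label{sec:occ}

We start with the sets $K_k$.

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Put $K_0=\{0\}$. Taking $v=0$, $w=0$ and $t\downarrow0$ in the definition shows that $\G^{(k)}(\epsilon)^-$ increases with $k$; it also increases with $\epsilon$. By \eqref{eq:sep}, it is a compact subset of $I$ when $k\le J-1$ and $\epsilon\le\epsilon_0$. For $1\le k\le J-1$ we may therefore define compact invariant subsets of $I$ by
\[
K_k(\epsilon)=\Orb\big(\G^{(k)}(\epsilon)^-\big),\qquad K_k=\bigcap_{0<\epsilon\le\epsilon_0}K_k(\epsilon).
\]
Given $\delta$, compactness provides $\epsilon\in(0,\epsilon_0]$ with $K_k(\epsilon)\subseteq\{\dist(\cdot,K_k)<\delta\}$. To prove \eqref{eq:K}, it suffices to show that $\dist(x,K_{k-1})<\epsilon$ implies $\Psi(x,w)\in\G^{(k)}(\epsilon)$. For $k=1$ this is the definition. For $k\ge2$, the points $y_t(z)$ with $z\in\G^{(k-1)}(\epsilon)$ and $0<t<\infty$ are dense in $K_{k-1}(\epsilon)\supseteq K_{k-1}$. So $x=y_t(z)+v$ for such a point and some $|v|<\epsilon$, and the definition applies again.

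Letting $\delta\downarrow0$ in \eqref{eq:K} gives $\Psi(K_{k-1}\times\R^d)\subseteq K_k$, and $w=0$ gives $K_{k-1}\subseteq K_k$. The claim about $\mu_k$ follows by induction, since $K_k$ is invariant.
\end{proof}

The next proposition contains all the analysis of the noise. Fix $p\in(1,\alpha\wedge2)$ and put $c=(p-1)/2$.

\begin{proposition}\label{prop:gen}
Let $1\le k\le J$ and $u\in\T_k$. There are bounded continuous functions $u_\eta$ converging uniformly to $u$, a function $q\in\F_{k-1}$ with $q=Qu$ on $K_{k-1}$, a $k$-remote set $A'$ and a $(k-1)$-remote set $A''$ such that, uniformly on $I$,
\begin{equation}\label{eq:gen}
L_\eta u_\eta=\dot u+\lambda q+O(\eta^c)\one_{A'}+o(\lambda)\one_{A''}.
\end{equation}
Here $q$, $A'$ and $A''$ do not depend on $\eta$.
\end{proposition}

\begin{proof}
Let $\rho=\dist(\cdot,K_{k-1})$, and choose $\delta>0$ with $u=0$ on $\{\rho\le4\delta\}$. Put $h=\eta^c$ and $u_\eta(x)=\int u(x-hz)\phi(z)\,dz$, where $\phi$ is a smooth probability density supported in the unit ball. Uniformly on $\R^m$,
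\[
u_\eta-u=O(h),\qquad\nabla u_\eta=O(1),\qquad\nabla^2u_\eta=O(1/h).
\]
We take $\eta$ so small that $h\le\delta\wedge1$. Then $u_\eta=0$ on $\{\rho\le3\delta\}$.

\medskip\noindent\textbf{Step 1: the drift term.}
For all $x,v\in\R^m$,
\[
\big|u_\eta(x+\varphi_b(v))-u_\eta(x)-v\cdot\nabla u_\eta(x)\big|\le O(1/h)\,|v|^p.
\]
Indeed, the left side is $O(|v|^2/h)$ for $|v|\le b\wedge1$ by Taylor's formula, and it is $O(|v|)$ for all $v$. Take $x\in I$ and $v=\eta a(x)+\eta\sigma(x)Z$. Then $\E v=\eta a(x)$, and $\E|v|^p=O(\eta^p)=O(\eta h^2)$ by (F1). Hence $L_\eta u_\eta=a\cdot\nabla u_\eta+O(h)$ on $I$.

By Rademacher's theorem, $\nabla u_\eta(x)$ is an average of $\nabla u(x')$ over points $x'$ of differentiability with $|x'-x|\le h$. At each such point,
\[
a(x)\cdot\nabla u(x')=a(x')\cdot\nabla u(x')+O(h)=\dot u(x')+O(h)=\dot u(x)+O(h).
\]
Therefore
\begin{equation}\label{eq:drift}
L_\eta u_\eta=\dot u+O(\eta^c)\quad\text{uniformly on }I.
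\end{equation}

\medskip\noindent\textbf{Step 2: the jump term.}
Choose a Lipschitz function $\chi$ with $\one_{\{\rho\le\delta\}}\le\chi\le\one_{\{\rho\le2\delta\}}$, and set
\begin{align*}
f_\eta(x,w)&=\chi(x)\,u_\eta(\Psi_\eta(x,w)),& q_\eta(x)&=\nu_\eta(f_\eta(x,\cdot)),\\
f(x,w)&=\chi(x)\,u(\Psi(x,w)),& q(x)&=\nu(f(x,\cdot)).
\end{align*}
Then $q=Qu$ on $K_{k-1}$. Since $\chi u_\eta=0$, we have the exact identity
\begin{equation}\label{eq:jump}
\chi\,L_\eta u_\eta=\lambda q_\eta.
\end{equation}
On the compact support of $\chi$, both $a$ and $\sigma$ are bounded, and $|\Psi_\eta-\Psi|\le\eta|a|$. Thus $\sup|f_\eta-f|\to0$. Moreover $f_\eta$ and $f$ vanish unless the corresponding step is longer than $\delta$. So there is $r>0$ such that both vanish for $|w|\le r$ when $\eta$ is small. Finally, $f$ is bounded, Lipschitz in $w$ uniformly in $x$, and Lipschitz in $x$ with constant $O(1+|w|)$. By (F2), $q$ is bounded and Lipschitz, and $q_\eta\to q$ uniformly.

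If $k=1$, put $A''=\R^m$. If $k\ge2$, then \eqref{eq:K} gives $\epsilon>0$ such that $\rho(\Psi(x,w))<\delta$ for all $w$ whenever $x$ lies outside $A''=\{\dist(\cdot,K_{k-2})\ge\epsilon\}$. For these $x$ and small $\eta$, also $\rho(\Psi_\eta(x,w))<2\delta$. In both cases $A''$ is $(k-1)$-remote, and $q$ and $q_\eta$ vanish outside it. Hence $q\in\F_{k-1}$ and $q_\eta=q+o(1)\one_{A''}$.

\medskip
To conclude, multiply \eqref{eq:drift} by $1-\chi$ and add \eqref{eq:jump}. As $\chi\dot u=0$, this gives \eqref{eq:gen} with $A'=\{\rho\ge\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Let $1\le k\le J$ and $g\in\F_k$. As $g$ vanishes near the origin, \eqref{eq:attract} gives $T>0$ such that $g\circ y_t=0$ on $D$ for all $t\ge T$. Define $u$ by \eqref{eq:orbitint}. Then
\[
u=Rg\quad\text{and}\quad\dot u=-g\qquad\text{on }D.
\]
Since $K_{k-1}$ is invariant, $\dist(y_t(x),K_{k-1})\le e^{\ell T}\dist(x,K_{k-1})$ for $0\le t\le T$. So $u$ vanishes near $K_{k-1}$, and $u\in\T_k$. Apply Proposition~\ref{prop:gen} to $u$. By \eqref{eq:dynkin} and \eqref{eq:mass}, $\pi(L_\eta u_\eta)=O(\lambda^J)$. Integrating \eqref{eq:gen} against $\pi$ therefore yields
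\begin{equation}\label{eq:rec}
\pi(g)=\lambda\,\pi(q)+O(\eta^c)\,\pi(A')+o(\lambda)\,\pi(A'')+O(\lambda^J).
\end{equation}

\medskip\noindent\textbf{Proof of (i).}
The case $k=0$ is \eqref{eq:mass}. Suppose the claim holds for $k-1$, and let $A$ be $k$-remote. Choose $g\in\F_k$ with $g\ge\one_A$. In \eqref{eq:rec}, both $\pi(q)$ and $\pi(A'')$ are $O(\lambda^{k-1})$. So for every $k$-remote set $A$ there is a $k$-remote set $A'$ with
\[
\pi(A)\le O(\lambda^k)+O(\eta^c)\,\pi(A').
\]
Apply this inequality to $A'$, and continue. After any fixed number $n$ of steps, \eqref{eq:mass} gives $\pi(A)=O(\lambda^k)+O(\eta^{nc})$. By (F1), we can choose $n$ so that $\eta^{nc}=O(\lambda^k)$.

\medskip\noindent\textbf{Proof of (ii).}
Let $k=0$. By (i), $\pi\{|x|\ge\delta\}\to0$ for every $\delta>0$. Hence $\pi(g)=\pi(1)g(0)+o(1)$, as claimed.

Now let $1\le k\le J-1$, and suppose the claim holds for $k-1$. By (i), all three error terms in \eqref{eq:rec} are $o(\lambda^k)$. Therefore
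\[
\lambda^{-k}\pi(g)=\lambda^{-(k-1)}\pi(q)+o(1)=\pi(1)\,\mu_{k-1}(q)+o(1),
\]
and $\mu_{k-1}(q)<\infty$. Jumps from $K_{k-1}$ land in $K_k\subset D$, so $q=Qu=QRg$ on $K_{k-1}$. As $\mu_{k-1}$ is concentrated on this set, $\mu_{k-1}(q)=\mu_{k-1}(QRg)=\mu_k(g)$.

\medskip\noindent\textbf{Proof of (iii).}
Apply Proposition~\ref{prop:gen} to the given $u$, with $k=J$. By \eqref{eq:measures} and (ii), $\cC(u)=\mu_{J-1}(q)<\infty$. By \eqref{eq:gen}, (i) and (ii),
\[
\lambda^{-J}\pi(L_\eta u_\eta)=\lambda^{-J}\pi(\dot u)+\pi(1)\,\cC(u)+o(1).
\]
Insert this in \eqref{eq:dynkin} with $f=u_\eta$. The claim follows because $u_\eta\to u$ uniformly and $\pi(u)\to0$ by (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:exit}

We apply Theorem~\ref{thm:occ}(iii) twice. A barrier function bounds the total rate of exit from above. Functions supported outside $I^-$ give matching lower bounds.

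\subsection{A Barrier Function}

\begin{lemma}\label{lem:barrier}
Let $W$ be a compact invariant neighborhood of $K_{J-1}$, and let $D$ be open with $W\subset D$ and $D^-\subset I$. Then $\cC(W^c)<\infty$, and there is $u\in\T_J$ with $\one_{D^c}\le u\le\one_{W^c}$ and $\dot u\le0$ on $D$.
\end{lemma}

\begin{proof}
Some smooth function in $\F_J$ equals $1$ on $W^c$, so $\cC(W^c)<\infty$ by Theorem~\ref{thm:occ}(iii).

By \eqref{eq:attract}, there is $T>0$ with $y_T(D)\subseteq W$. Let $g=1\wedge\dist(\cdot,W)$ and $V=\int_0^Tg\circ y_t\,dt$. Then $V=0$ on $W$ and $V>0$ on $W^c$. By \eqref{eq:orbitint}, $\dot V=-g\le0$ on $D$. Since $|y_t(x)|\ge e^{-\ell t}|x|$, we have $V(x)=T$ for large $|x|$, and so $v_0=\inf_{D^c}V>0$. Take $u=\psi(V)$, where $\psi$ is smooth and nondecreasing, $\psi(0)=0$, and $\psi=1$ on $[v_0,\infty)$. Then $\dot u=\psi'(V)\dot V$ is Lipschitz, and $u$ has the required properties.
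\end{proof}

\subsection{Proof via Occupation Measures}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Fix $\epsilon>0$. To obtain uniformity, it suffices to prove the bounds along an arbitrary sequence of pairs $(\eta,x_0)$ with $\eta\to0$ and $x_0\in I_\epsilon$. Fix such a sequence and $s>0$. Define
\[
M_\eta=\E\big[e^{-s\gamma\tau};\,X_\tau\in\cdot\,\big],\qquad \Lambda=\cC(\,\cdot\cap I^c).
\]
Take $\epsilon'\in(0,\epsilon)$ so small that $K_{J-1}\subset I_{\epsilon'}$. Put $W=\Orb\big((I_{\epsilon'})^-\big)$, choose $D$ as in Lemma~\ref{lem:barrier}, and let $\kappa=\cC(W^c)$. By that lemma, $C\le\kappa<\infty$. As $\epsilon'\downarrow0$, the sets $W$ increase to $I$, so $\kappa\downarrow C$.

\medskip\noindent\textbf{Upper bound.}
Apply Theorem~\ref{thm:occ}(iii) to the barrier $u$ of Lemma~\ref{lem:barrier}. Here $u=1$ on $D^c$, $u(x_0)=0$, $\pi(\dot u)\le0$ and $\cC(u)\le\kappa$. Together with \eqref{eq:mass}, this gives
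\[
1-s_\eta\pi(1)=\E e^{-s\gamma\tau_D}\le\kappa\,\pi(1)+o(1).
\]
Solving for $\pi(1)$, and then using $\tau\ge\tau_D$, we obtain
\begin{equation}\label{eq:upper}
\liminf\pi(1)\ge\frac1{s+\kappa},\qquad\limsup M_\eta(1)\le\frac\kappa{s+\kappa}.
\end{equation}

\medskip\noindent\textbf{Lower bound.}
Let $U\subseteq\R^m$ be open, and let $u:\R^m\to[0,1]$ be smooth with compact support in $U\setminus I^-$. Then $u\in\T_J$, and $u=\dot u=0$ on $I$. If $u(X_{\tau_D})>0$, then $\tau=\tau_D$ and $X_\tau\in U$. By Theorem~\ref{thm:occ}(iii),
\[
M_\eta(U)\ge\E\big[e^{-s\gamma\tau_D}u(X_{\tau_D})\big]=\pi(1)\,\cC(u)+o(1).
\]
Use \eqref{eq:upper}, and then let $u$ increase to $\one_{U\setminus I^-}$. Since $\cC(\partial I)=0$, we get
\begin{equation}\label{eq:lower}
\liminf M_\eta(U)\ge\frac{\Lambda(U)}{s+\kappa}.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
The measures $M_\eta$ do not depend on $\epsilon'$. We may therefore replace $\kappa$ by $C=\Lambda(1)$ in the bounds on $M_\eta$ in \eqref{eq:upper} and \eqref{eq:lower}. By (F3), for every $s>0$ and every bounded continuous $f$,
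\begin{equation}\label{eq:laplace}
\E\big[e^{-s\gamma\tau}f(X_\tau)\big]\longrightarrow\frac{\Lambda(f)}{s+C}.
\end{equation}
If $C=0$, then $\P(\gamma\tau\le t)\le e^t\,\E e^{-\gamma\tau}\to0$, as required.

Let $C>0$ and $f\ge0$. The right side of \eqref{eq:laplace} is the Laplace transform of $\Lambda(f)e^{-Ct}dt$. By (F4),
\[
\E\big[f(X_\tau);\,C\gamma\tau\le t\big]\longrightarrow(1-e^{-t})\,\Lambda(f)/C\qquad\text{for all }t\ge0.
\]
In particular, $\P(C\gamma\tau>t')\to e^{-t'}$ for every $t'\ge0$. Split the event $\{C\gamma\tau>t\}$ at $t'>t$ and let $t'\to\infty$. This gives
\[
\E\big[f(X_\tau);\,C\gamma\tau>t\big]\longrightarrow e^{-t}\Lambda(f)/C.
\]
So the measures $\P(C\gamma\tau>t,\,X_\tau\in\cdot\,)$ converge weakly to $e^{-t}\Lambda/C$. If $B\subseteq I^c$, then $B^\circ$ and $B^-$ lie in the closed set $I^c$, on which $\Lambda=\cC$. The two bounds in Theorem~\ref{thm:main} now follow from (F3).
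\end{proof}

\appendix

\section{Results under General Scaling}\label{app}

Appendix~A of \cite{WR26} states the exit theorem with the noise term in \eqref{eq:chain} replaced by $\eta^\beta\sigma(X_{j-1})Z_j$, where $\beta>1/(\alpha\wedge2)$. Our proof covers this case too.

\begin{theorem}
For this chain, Theorem~\ref{thm:main} and Corollary~\ref{cor} hold with $\lambda=\eta^{-1}H(\eta^{-\beta})$.
\end{theorem}

\begin{proof}
Replace $\eta Z$ by $\eta^\beta Z$ in the definition of $L_\eta$, and replace $\nu_\eta$ by $\nu_{\eta^\beta}$. The new $\lambda$ is regularly varying at $0$ with index $\alpha\beta-1>0$, so (F1), (F2) and \eqref{eq:jump} remain valid. Choose $p\in(1,\alpha\wedge2)$ with $p\beta>1$, and put $c=(p(1\wedge\beta)-1)/2>0$. In Step~1 of Proposition~\ref{prop:gen}, the increment $v=\eta a(x)+\eta^\beta\sigma(x)Z$ still satisfies $\E v=\eta a(x)$ and $\E|v|^p=O(\eta h^2)$. The scaling of the noise enters nowhere else.
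\end{proof}

\end{document}
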